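\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\dirac}{{\mathbf D}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\mO}{{\mathcal O}}
\newcommand{\mD}{{\mathcal D}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mN}{{\mathcal N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pv}{\operatorname{p.v.}}

\begin{document}

\title[Spin integral equations in $L_p$]{Spin integral equations in every $L_p$ using an oblique spin factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ros\'en's spin integral equations are equivalent in $L_2$ to the tangential and normal boundary value problems for the time-harmonic Dirac equation, which include Maxwell scattering against a perfect conductor. We extend this equivalence to $L_p$ for all $1<p<\infty$, on every bounded strongly Lipschitz domain in $\R^n$ and for all wave numbers $\im k\ge0$, with no additional unknowns. To do so we tilt the spin factor away from the normal. Some change is necessary: when $n\ge5$, the original ansatz can fail, and the Clifford--Szeg\H o projection can be unbounded, for any given $p\ne2$. Already in $\R^3$, both can happen inside the planar range $4/3\le p\le4$.
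\end{abstract}

\maketitle

\section{Introduction}

The Cauchy singular integral for the Dirac equation $\dirac f=ikf$ is the operator
$$
E_kf(x)=2\pv\int_\Sigma\Psi_k(y-x)\nu(y)f(y)\,d\sigma(y),\qquad x\in\Sigma,
$$
where $\Sigma$ is the boundary of a bounded strongly Lipschitz domain $\Omega^+\subset\R^n$, with outward unit normal $\nu$, and $\Psi_k$ is a fundamental solution. The ranges of the projections $E_k^\pm=\frac12(I\pm E_k)$ are the Hardy spaces of interior and exterior solutions. A boundary value problem becomes an integral equation once we choose an ansatz, that is, a parametrisation of a Hardy space by a pointwise defined space of densities. If the ansatz is not invertible, the integral equation has defects which the boundary value problem does not have.

Ros\'en~\cite{R2} proved that the spin ansatzes
\begin{equation}\label{eq:normal}
E_k^+:S^-L_p\to E_k^+L_p,\qquad E_k^-:S^+L_p\to E_k^-L_p,
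\end{equation}
where $S^\pm f=\frac12(1\pm\nu)f$, are invertible for $p=2$ and all $\im k\ge0$. This gives his main result \cite[Thm.~4.4]{R2}: an integral equation which is uniquely solvable in $L_2$ precisely when the boundary value problem is well posed in $L_2$. Our aim is to remove the restriction $p=2$.

The obstacle is visible in the complex plane. On a sector of opening $\alpha\in(\pi,2\pi)$, there are solutions of size $|x|^{-\beta}$ to $\dirac f=0$, $\nu f=f$, with $\beta=\frac12\pm\frac\pi{2\alpha}$. They prevent invertibility when $1/p=\beta$, so $4/3\le p\le4$ is the most one can expect of \eqref{eq:normal}. If we replace $\nu$ by a constant unit vector, the exponents become the multiples of $\pi/\alpha$, and none of these lies in $(0,\frac12]$. This suggests using a continuous transversal unit vector field $\theta$ in place of $\nu$ when $p\ge2$ and, by duality, its mirror image $\nu\theta\nu$ when $p\le2$.

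Our main result, Theorem~\ref{thm:main}, is that this works in full generality. The oblique ansatzes are invertible for all $1<p<\infty$, all $n\ge2$, all $\im k\ge0$ and all bounded strongly Lipschitz domains. For each datum in $L_p$, the solutions of the resulting integral equation correspond bijectively to those of the boundary value problem. In the plane, no single pointwise ansatz can cover an interval of $1/p$ longer than ours do (Proposition~\ref{prop:two}).

We then ask how far the normal ansatzes \eqref{eq:normal} can be pushed. For $k=0$ this is tied to the $L_p$ boundedness of the Clifford--Szeg\H o projection, the orthogonal projection of $L_2$ onto $E_0^+L_2$. On planar Lipschitz domains the Szeg\H o projection is bounded for $4/3\le p\le4$; see Lanzani and Stein~\cite{LS}. Theorem~\ref{thm:fail} shows that this range is lost in every dimension $n\ge3$, and that for $n\ge5$ no exponent other than $p=2$ works for all Lipschitz domains. We do not determine the exact range of the normal ansatz for $n=3,4$.

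Spin integral equations originate in \cite{R1,R2}. Helsing and Ros\'en~\cite{HR} later developed Dirac integral equations for transmission problems in energy trace spaces. Oblique Dirac boundary conditions in $L_2$ were studied by Axelsson~\cite{Ax}. The estimate on graphs behind Theorem~\ref{thm:main}, that half of the components of a monogenic field control the rest, is a classical conjugate function estimate. Compare Gilbert and Murray~\cite{GM}, Mitrea~\cite{M}, and the work of Kenig and Pipher~\cite{KP} on oblique derivatives. The link between Cauchy integrals and Szeg\H o projections is due to Kerzman and Stein~\cite{KS}. See Bernstein and Lanzani~\cite{BL} for the Clifford setting, and \cite{MMT} for the question of $L_p$ bounds on rough boundaries. Our counterexamples follow the strategy of Wolff~\cite{W}: find a small gain which is impossible in the plane, and multiply it over many scales.

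\section{Algebra and Cauchy integrals}

We follow the notation of \cite{R2}. Fields take values in $\wedge\C^n$, $n\ge2$, and $L_p=L_p(\Sigma;\wedge\C^n)$. Left Clifford multiplication by $a\in\R^n$ is self-adjoint, and $ab+ba=2a\cdot b$ for vectors. The Dirac operator is $\dirac=\sum e_j\partial_j$, and $F$ is monogenic if $\dirac F=0$. We always assume $\im k\ge0$. We set $\Psi_k=(\dirac-ik)\Phi_k$, where $\Phi_k$ is the outgoing fundamental solution of $\Delta+k^2$, and abbreviate $E=E_0$ and $\Psi=\Psi_0$. The exterior domain is $\Omega^-$.

Let $\widehat f$ be the involution of $f$, and let $a$ be a measurable unit vector field on $\Sigma$. We use the pointwise reflection operators
$$
Nf=\nu\widehat f\nu,\qquad Tf=\widehat f,\qquad S_af=af,\qquad S=S_\nu,
$$
and write $A^\pm=\frac12(I\pm A)$ for any reflection operator $A$. Thus $N^+f$ and $N^-f$ are the tangential and normal parts of $f$, and $T^+f$ is its even part. If $AB=-BA$, each of the projections $B^\pm$ maps each of the spaces $A^\pm L_p$ isomorphically onto the range of that projection, since for example $A^+B^+A^+=\frac12A^+$ and $B^+A^+B^+=\frac12B^+$. This applies to the pairs $N,S$ and $T,S_a$.

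We call $a$ \emph{transversal} if $\operatorname{ess\,inf}a\cdot\nu>0$. Then $\nu a\nu=2(a\cdot\nu)\nu-a$ is also a transversal unit vector field. Continuous transversal fields exist on $\Sigma$, by a partition of unity. Expanding the products gives
\begin{equation}\label{eq:block}
\tfrac12(E_k-S_a)=E_k^+S_a^--E_k^-S_a^+=S_a^-E_k^+-S_a^+E_k^-.
\end{equation}
By the first identity, $E_k-S_a$ is invertible on $L_p$ if and only if both ansatzes $E_k^\pm:S_a^\mp L_p\to E_k^\pm L_p$ are invertible.

The operator $E_kS$ has kernel $2\Psi_k(y-x)$, so $ES$ is skew-adjoint. Put $k'=-\bar k$. Since $\overline{\Phi_k}=\Phi_{k'}$, we have more generally $(E_kS)^*=TE_{k'}ST$. With the pointwise unitary operator $U=TS$, this gives
\begin{equation}\label{eq:dual}
E_k^*=-UE_{k'}U^{-1},\qquad S_a^*=-US_{\nu a\nu}U^{-1}.
\end{equation}

\section{Known estimates}

Let $1<p<\infty$. By the theorem of Coifman, McIntosh and Meyer~\cite{CMM}, $E_k$ is bounded on $L_p$. Moreover $E_k^2=I$, and the Cauchy integral $\int_\Sigma\Psi_k(y-x)\nu f\,d\sigma(y)$ has non-tangential maximal function in $L_p$ and traces $\pm E_k^\pm f$ from $\Omega^\pm$. The same holds for $E$ on the graph of a Lipschitz function $\varphi$, where $E$, pulled back to $\R^{n-1}$, depends continuously in operator norm on $\nabla\varphi\in L_\infty$. See \cite{M,McM}.

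The operators $E_k-E$ and $[E,\eta]$, for scalar Lipschitz $\eta$, have kernels of size $O(|x-y|^{2-n})$, with a logarithm if $n=2$. So they are compact on $L_p$ and
\begin{equation}\label{eq:smooth}
E_k-E,\ [E,\eta]:L_r\to L_q,\qquad 0\le1/r-1/q\le1/n.
\end{equation}
Stokes' theorem and the radiation condition give, as in \cite[Sec.~3--4]{R2},
\begin{equation}\label{eq:flux}
\pm\int_\Sigma(\nu f,f)\,d\sigma\le0,\qquad f\in E_k^\pm L_2,
\end{equation}
with equality if $k=0$.

We also need three facts about a harmonic function $u$ on one side of a Lipschitz graph $\Gamma$ in the direction $e$. Let $\gamma(x)$ be congruent non-tangential cones with vertices $x\in\Gamma$ and axes parallel to $e$. Define
$$
u^*(x)=\sup_{\gamma(x)}|u|,\qquad A_\gamma g(x)^2=\int_{\gamma(x)}|g(y)|^2|y-x|^{2-n}dy.
$$
If $2\le p<\infty$ and $u^*\in L_p(\Gamma)$, then
\begin{equation}\label{eq:dahlberg}
\|u^*\|_p\lesssim\|u|_\Gamma\|_p,\qquad \|A_\gamma\nabla u\|_p\approx\|u^*\|_p,\qquad A_{\gamma'}\nabla u\lesssim A_\gamma\partial_eu,
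\end{equation}
where $\gamma'$ is narrower than $\gamma$. The first two estimates are theorems of Dahlberg~\cite{D1,D2}; see also \cite{K}. The third is a pointwise estimate from Stein~\cite[Ch.~VII, \S2.5]{St}.

\section{The oblique spin ansatz and $L_p$ integral equations}

We first note that the $L_2$ argument of \cite{R2} uses only transversality.

\begin{prop}\label{prop:L2}
If $a$ is a transversal unit vector field, then $E_k-S_a$ is invertible on $L_2$.
\end{prop}

\begin{proof}
Since $ES$ is skew-adjoint, $\re((S_a-E)Sf,f)=\int_\Sigma(a\cdot\nu)|f|^2d\sigma$. So $E-S_a$ is invertible, and $E_k-S_a$ is Fredholm of index zero. If $(E_k-S_a)f=0$, then \eqref{eq:block} shows that $f^\pm=E_k^\pm f$ satisfy $af^\pm=\pm f^\pm$. Hence $\pm(\nu f^\pm,f^\pm)=(a\cdot\nu)|f^\pm|^2$ pointwise, and \eqref{eq:flux} gives $f^\pm=0$.
\end{proof}

\begin{prop}\label{prop:graph}
Let $\Gamma$ be a Lipschitz graph in the direction $e$, and let $2\le q<\infty$. Then $E-S_e$ is invertible on $L_2(\Gamma)\cap L_q(\Gamma)$.
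\end{prop}

\begin{proof}
Let $p\in\{2,q\}$, and let $F$ be the Cauchy integral of $f\in L_p(\Gamma)$ on either side of $\Gamma$. Write $\dirac=e\partial_e+\dirac'$, where $\dirac'$ anticommutes with $e$. The harmonic fields $F_\pm=\frac12(1\pm e)F$ satisfy $\partial_eF_\pm=\mp\dirac'F_\mp$. By \eqref{eq:dahlberg},
$$
\|F_\pm|_\Gamma\|_p\lesssim\|A_{\gamma'}\nabla F_\pm\|_p\lesssim\|A_\gamma\nabla F_\mp\|_p\lesssim\|F_\mp|_\Gamma\|_p.
$$
The last two terms in \eqref{eq:block} have pointwise orthogonal ranges, so
$$
\|f\|_p\lesssim\|S_e^-E^+f\|_p+\|S_e^+E^-f\|_p\lesssim\|(E-S_e)f\|_p.
$$
If $\Gamma$ is the graph of $\varphi$, this lower bound holds on the graph of $t\varphi$ for each $0\le t\le1$. For $t=0$ the two reflections anticommute, so $(E-S_e)^2=2I$. The method of continuity in $L_2\cap L_q$ completes the proof.
\end{proof}

\begin{prop}\label{prop:Lp}
Let $\theta$ be a continuous transversal unit vector field. Then $E_k-S_\theta$ is invertible on $L_p$ for $2\le p<\infty$, and $E_k-S_{\nu\theta\nu}$ is invertible on $L_p$ for $1<p\le2$.
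\end{prop}

\begin{proof}
The second claim follows from the first and \eqref{eq:dual}. For the first, by Proposition~\ref{prop:L2} and a finite iteration, it suffices to prove the following. If $2\le r<q<\infty$, $1/r-1/q\le1/n$, $f\in L_r$ and $(E_k-S_\theta)f\in L_q$, then $f\in L_q$.

Fix $x_0\in\Sigma$ and put $e=\theta(x_0)$. Near $x_0$ we have $\partial_v\chi_{\Omega^+}=-(v\cdot\nu)\,d\sigma\le0$ for all $v$ in a cone around $e$. Hence, in a ball $B$ centred at $x_0$, the surface $\Sigma$ coincides with a Lipschitz graph $\Gamma$ in the direction $e$; compare \cite{HMT}. Let $E_\Gamma$ be the Cauchy singular integral on $\Gamma$.

Set $a=\theta$ on a smaller concentric ball $B'$ and $a=e$ on the rest of $\Gamma$. If $B'$ is small, then $\|a-e\|_\infty$ is small. By Proposition~\ref{prop:graph}, $E_\Gamma-S_a$ is then invertible both on $L_2(\Gamma)$ and on $L_2(\Gamma)\cap L_q(\Gamma)$.

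Let $\eta\in C_0^\infty(B')$. By \eqref{eq:smooth}, $(E-S_\theta)(\eta f)\in L_q$. The function $(E_\Gamma-S_a)(\eta f)$ agrees with this one in $B$ and is $O((1+|x|)^{1-n})$ outside $B$. So it belongs to $L_2(\Gamma)\cap L_q(\Gamma)$, and uniqueness in $L_2(\Gamma)$ gives $\eta f\in L_q$. Since $\Sigma$ is compact, $f\in L_q$.
\end{proof}

We now have what we need for the main theorem.

\begin{thm}\label{thm:main}
Let $\Omega^+\subset\R^n$ be a bounded strongly Lipschitz domain, let $\im k\ge0$ and $1<p<\infty$, and let $\theta$ be a continuous transversal unit vector field on $\Sigma$. Put
$$
a=\theta\quad\text{if }p\ge2,\qquad a=\nu\theta\nu\quad\text{if }p<2.
$$
Then $E_k^\pm S_a^\mp:T^+L_p\to E_k^\pm L_p$ are isomorphisms. For each $g\in N^\pm L_p$ the following hold.
\begin{itemize}
\item The map $h\mapsto f=E_k^+S_a^-h$ is a bijection from the solutions $h\in T^+L_p$ of
$$
T^+S^-N^\pm E_k^+S_a^-h=T^+S^-g
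$$
onto the solutions $f\in E_k^+L_p$ of the interior problem $N^\pm f=g$.
\item The map $h\mapsto f=E_k^-S_a^+h$ is a bijection from the solutions $h\in T^+L_p$ of
$$
T^+S^+N^\pm E_k^-S_a^+h=T^+S^+g
$$
onto the solutions $f\in E_k^-L_p$ of the exterior problem $N^\pm f=g$.
\end{itemize}
Each integral operator is invertible on $T^+L_p$ if and only if the corresponding boundary value problem is well posed in $L_p$. It is Fredholm if and only if that problem is, and then the indices agree. When $p=2$, any transversal unit vector field $a$ may be used.
\end{thm}

The case $p=2$, $a=\nu$ contains \cite[Thm.~4.4]{R2}.

\begin{proof}
The interior integral operator is the composition
$$
T^+L_p\xrightarrow{S_a^-}S_a^-L_p\xrightarrow{E_k^+}E_k^+L_p\xrightarrow{N^\pm}N^\pm L_p\xrightarrow{S^-}S^-L_p\xrightarrow{T^+}T^+L_p.
$$
The middle map is the boundary value problem. The second map is an isomorphism by \eqref{eq:block} and Proposition~\ref{prop:Lp} or~\ref{prop:L2}. The other three are isomorphisms by anticommutation. The exterior operator factors in the same way.
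\end{proof}

\begin{ex}
Maxwell scattering against a perfect conductor embeds in the exterior problem $N^+f=g$ in $\R^3$; see \cite[Ex.~2.2]{R2}. Theorem~\ref{thm:main} represents the scattered field uniquely as
$$
F(x)=-\frac12\int_\Sigma\Psi_k(y-x)\,m(y)h(y)\,d\sigma(y),\qquad
m=\begin{cases}\nu(1+\theta),&p\ge2,\\ (1+\theta)\nu,&p<2,\end{cases}
$$
where $h$ consists of four unconstrained scalar functions in $L_p$. In \cite{R2} the multiplier is $1+\nu$.
\end{ex}

The use of two different ansatzes cannot be avoided.

\begin{prop}\label{prop:two}
Let $1<p_1<p_2<\infty$ with $1/p_1-1/p_2>1/2$. There is a bounded Lipschitz domain in $\R^2$ with the following property. For no field of subspaces $V(x)\subset\wedge\C^2$ is $E^-:L_p(V)\to E^-L_p$ bijective for both $p=p_1$ and $p=p_2$. Here $L_p(V)=\{f\in L_p: f(x)\in V(x)\text{ a.e.}\}$.
\end{prop}

\begin{proof}
Write $z=x_1+e_1e_2x_2$. Left multiplication by an analytic function of $z$ preserves monogenic fields. Let $\Omega^+$ be a circular sector with vertex $0$ and opening $\alpha<2\pi$, where $\pi/\alpha<1/p_1-1/p_2$, and fix $z_0\in\Omega^+$. Let $\mathcal F_p$ be the space of functions in $L_p(V)$ of the form $(z-z_0)^{-1}c+f$, with $c\in\wedge\C^2$ and $f\in E^+L_p$. Bijectivity for $p$ implies $\dim\mathcal F_p=4$. So bijectivity for both exponents gives $\mathcal F_{p_1}=\mathcal F_{p_2}$.

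Let $w$ map $\Omega^+$ conformally onto the upper half plane, with $w(0)=\infty$. Then $|w|\lesssim|z|^{-\pi/\alpha}$, and $w$ is real on $\Sigma$. H\"older's inequality for the non-tangential maximal functions gives $w\mathcal F_{p_2}\subset\mathcal F_{p_1}$. Thus multiplication by $w$ has an eigenvector in $L_{p_1}$. This is impossible, since $w$ is injective on $\Sigma$.
\end{proof}

\section{Periodic boundaries}\label{sec:per}

The rest of the paper concerns the normal ansatz. Our examples are built from periodic pieces, which we construct in this section and the next.

Let $2\le d\le n$, and let $W\subset\wedge\C^n$ be a subspace invariant under $e_1,\dots,e_d$. A \emph{periodic domain} is a set $\mO=\{x\in\R^d:x_d<\varphi(x')\}$, with $\varphi$ smooth, which is invariant under the lattice $\Lambda$ generated by an ON-basis of a hyperplane $\nu_0^\perp$. The unit vector $\nu_0$, with $\nu_0\cdot e_d>0$, is the \emph{mean normal}. Thus $\varphi=\varphi_0+P$, where $\varphi_0$ is linear and $P$ is periodic.

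A \emph{periodic field} is a bounded $\Lambda$-periodic monogenic field $G:\mO\to W$ which is continuous up to the boundary. By Fourier expansion, $G$ converges exponentially to a constant $G_\infty$ as $x\cdot\nu_0\to-\infty$. Stokes' theorem gives
\begin{equation}\label{eq:perflux}
\int_{\partial\mO/\Lambda}(\nu G,G')\,d\sigma=(\nu_0G_\infty,G'_\infty).
\end{equation}
We write $\|\cdot\|$ for the norm of $L_2(\partial\mO/\Lambda)$. A \emph{cell solution} is a periodic field $\psi$ with $\nu\psi=\psi$ on $\partial\mO$, and $V(\mO)\subset W$ is the space of their limits $\psi_\infty$.

Let $\Psi^\Lambda$ be the gradient of the even fundamental solution of $\Delta$ on $\R^d/\Lambda$ which grows like $\frac12|x\cdot\nu_0|$. It is odd, has the singularity of $\Psi$ at $0$, and tends to $\pm\nu_0/2$ at the two ends. Call a family of functions \emph{negligible} if it is uniformly bounded and tends to $0$ in $L_1$. Its convolutions with $\Psi^\Lambda$, or with $\Psi$ in the non-periodic case, then tend to $0$ uniformly. In particular, if $\dirac G$ is negligible, we can make $G$ monogenic by subtracting the uniformly small field $\Psi^\Lambda*(\chi_\mO\dirac G)$.

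\begin{prop}\label{prop:cell}
Cell solutions are smooth up to the boundary and are determined by their limits, and $\dim V(\mO)=\frac12\dim W$. Let $G$ be a periodic field, and let $\psi$ be the cell solution whose limit is the orthogonal projection of $G_\infty$ onto $V(\mO)$. Then
$$
|G_\infty-\psi_\infty|\le\|S^-G\|,\qquad\|G-\psi\|\le2\|S^-G\|.
$$
\end{prop}

\begin{proof}
By \eqref{eq:perflux}, $\|\psi\|^2=(\nu_0\psi_\infty,\psi_\infty)$ for any cell solution. So $\psi_\infty$ determines $\psi$, and the form $(\nu_0\cdot,\cdot)$ is positive definite on $V(\mO)$. Since this form has signature zero on $W$, we get $\dim V(\mO)\le\frac12\dim W$. The same holds for the complementary domain $\mO'$, with its own outward normal.

The operator $Rg(x)=2\pv\int_{\partial\mO/\Lambda}\Psi^\Lambda(y-x)g(y)d\sigma(y)$ is a skew-adjoint pseudodifferential operator of order zero. So $I-R$ is elliptic and invertible. For $c\in W$, let $g=2(I-R)^{-1}c$, which is smooth. The field $c+\int\Psi^\Lambda(y-x)g(y)d\sigma(y)$ has traces $c+\frac12(Rg\pm\nu g)=S^\pm g$. It therefore gives smooth cell solutions in $\mO$ and $\mO'$, whose limits have sum $2c$. Hence $V(\mO)+V(\mO')=W$, both spaces have dimension $\frac12\dim W$, and all cell solutions arise in this way.

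Replacing each $e_j$ by $-e_j$, we get a space of the same dimension of periodic fields $\phi$ with $\nu\phi=-\phi$. By \eqref{eq:perflux}, $\|\phi\|\le|\phi_\infty|$ and
$$
|(G_\infty,\nu_0\phi_\infty)|\le\|S^-G\|\,|\phi_\infty|.
$$
Taking cell solutions for $G$ shows that the vectors $\nu_0\phi_\infty$ fill $V(\mO)^\perp$, and the first estimate follows. Finally, \eqref{eq:perflux} applied to $G-\psi$ gives $\|G-\psi\|^2\le2\|S^-G\|^2+|G_\infty-\psi_\infty|^2$.
\end{proof}

For the rest of this section $d=3$, and $W\cong\C^2$ is a subspace on which $e_1,e_2,e_3$ act as the Pauli matrices. The conjugate linear map $C(u,v)=(-\bar v,\bar u)$ anticommutes with them. So \eqref{eq:perflux} gives $(\nu_0\psi_\infty,C\psi_\infty)=0$ for a cell solution $\psi$. As $Cw$ spans $w^\perp$ for $w\ne0$, it follows that $V(\mO)=\ker(1-\nu_0)$. We normalise $|\psi_\infty|=1$ and define
$$
I_q(\mO)=\frac1{\nu_0\cdot e_3}\int_H|\psi|^q\,d\sigma,\qquad q\ge2,
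$$
where $H$ is the interior of the set $\{\nu=e_3\}$ in $\partial\mO/\Lambda$. We pass lower bounds from approximate to exact solutions by the inequality
\begin{equation}\label{eq:convex}
|\psi|^q\ge|G|^q-q|G|^{q-1}|\psi-G|.
\end{equation}

\begin{prop}\label{prop:patch}
Let $\mO$ have mean normal $e_3$ and cell solution $\psi$. Let $U_i$ be finitely many disjoint, relatively open, planar pieces of one period of $\partial\mO$. Let $\mO_i$ be a periodic domain whose mean normal is the normal of $U_i$. For each $\epsilon>0$ there is a periodic domain $\tilde\mO$ with mean normal $e_3$ such that
$$
I_q(\tilde\mO)\ge\sum_iI_q(\mO_i)\int_{U_i}|\psi|^q\,dx'-\epsilon.
$$
Its Lipschitz constant exceeds the largest of those of $\mO$ and the $\mO_i$ by at most $\epsilon$.
\end{prop}

\begin{proof}
Take compact sets $K_i\subset U_i$ with $\sigma(U_i\setminus K_i)<\delta$. Take cutoffs $0\le\xi_i\le1$, supported in the projection of $U_i$ and equal to $1$ near that of $K_i$. Let $P_i$ be the periodic part of the function defining $\mO_i$. Define $\tilde\mO$ over one period by
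$$
\varphi(x')+h\sum_i\xi_i(x')P_i(x'/h).
$$
The gradient of this function is a convex combination of the given gradients, up to $O(h)$. This proves the Lipschitz bound for small $h$. Near $K_i$, the domain $\tilde\mO$ equals $h\mO_i+t_ie_3$ for some $t_i$.

Let $\psi_i$ be the cell solution of $\mO_i$. On $U_i$, the field $\psi$ is a scalar multiple of $\psi_{i,\infty}$. Choose smooth scalar functions $b_i$, supported near $K_i$, with $|b_i|\le\sup|\psi|$ and $\psi=b_i\psi_{i,\infty}$ on $K_i$. Extend $\psi$ smoothly across $\partial\mO$, and define over one period
$$
G(x)=\psi(x)+\sum_ib_i(x)\big(\psi_i((x-t_ie_3)/h)-\psi_{i,\infty}\big).
$$
This field is bounded independently of $\delta$ and $h$. For fixed $\delta$, $\dirac G$ is negligible as $h\to0$.

On $\partial\tilde\mO$ we have $G=b_i\psi_i((x-t_ie_3)/h)+O(h)$ over $K_i$, and $G=\psi$ outside the pieces $U_i$. Hence $\limsup_{h\to0}\|S^-G\|\lesssim\sqrt\delta$. By Proposition~\ref{prop:cell}, the cell solution of $\tilde\mO$ with limit $\psi_\infty$ is within $O(\sqrt\delta)$ of $G$ in $L_2$ for small $h$. By periodicity, the integral of $|G|^q$ over the horizontal part above $K_i$ tends to $I_q(\mO_i)\int_{K_i}|\psi|^qdx'$. Now apply \eqref{eq:convex}, and take first $\delta$ and then $h$ small.
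\end{proof}

\begin{prop}\label{prop:3d}
There are $q_0\in(2,4)$ and periodic domains $\mO_j\subset\R^3$, with mean normal $e_3$ and uniformly bounded Lipschitz constants, such that $I_{q_0}(\mO_j)\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: for each mean normal $\nu_0$, we have $\sup I_4\ge1$.} For $\nu_0=e_3$ use the half space. Otherwise let $b\perp e_3$ be a unit vector in the plane of $\nu_0$ and $e_3$. Identify this plane with $\C$ through $z=x\cdot b+Jx_3$, where $J=be_3$. Consider the region below a staircase with horizontal and vertical steps and unit period $\tau\perp\nu_0$, where $\re\tau=\nu_0\cdot e_3$. Let $f$ map it conformally onto the lower half plane, with $f(z+\tau)=f(z)+1$. Then $f'\to\bar\tau$ at infinite depth.

The boundary has unit tangent $t=\overline{f'}/|f'|$ and normal $\nu=e_3t$. If $e_3w=w$ and $|w|=1$, the monogenic field $G=\sqrt{f'}\,w$ therefore satisfies $\nu G=G$. By Cauchy's theorem over one period,
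$$
\int|f'|^2d\bar z=\int(f')^2dz=\bar\tau.
$$
Taking real parts, the integral of $|G|^4$ over a horizontal step equals $\nu_0\cdot e_3$.

Now translate the staircase slightly into the region. On a smaller scale, tilt the vertical steps and round the corners, to obtain a smooth monotone graph. The field $G$ is smooth up to the boundary away from the corners, and $|G|^2=O(r^{-1/3})$ at distance $r$ from them. So $\|S^-G\|\to0$ along these approximations. The claim follows from Proposition~\ref{prop:cell} and from \eqref{eq:convex} on compact parts of the steps.

\emph{Step 2: there is a periodic domain with mean normal $e_3$ and $\int|\psi|^4dx'>1$.} Consider $x_3<\epsilon\varphi(x')$, where
$$
2\pi\varphi=\cos2\pi x_1+\cos2\pi x_2+\cos2\pi(x_1+x_2).
$$
Write $\bar\partial=\partial_1+i\partial_2$ and $\mN=\sqrt{-\Delta}$ on $\R^2/\Z^2$, and put $A=(1+\epsilon^2|\nabla\varphi|^2)^{1/2}$. The boundary condition for $(u,v)\in\C^2$ is $v=-\epsilon u\,\bar\partial\varphi/(1+A)$. If $w$ is harmonic, then $G=(1+\partial_3w,\bar\partial w)$ is monogenic.

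We take $w=\epsilon w_1+\epsilon^2w_2$, where the $w_j$ are the harmonic extensions, bounded for $x_3<0$, of trigonometric polynomials satisfying
$$
w_1=-\tfrac12\varphi,\qquad\bar\partial w_2=\tfrac12\bar\partial(\varphi\mN\varphi)-\tfrac14(\mN\varphi)\bar\partial\varphi.
$$
The second equation is solvable since its right hand side has mean zero. Taylor expansion in $x_3$, with $\partial_3w_j=\mN w_j$, shows that $S^-G=O(\epsilon^3)$ on the boundary. It also shows that $\rho=|G|^2$ there equals $1-\epsilon\mN\varphi+\epsilon^2\rho_2+O(\epsilon^3)$, where
$$
\rho_2=2\mN\re w_2-\varphi\mN^2\varphi+\tfrac14(\mN\varphi)^2+\tfrac14|\nabla\varphi|^2.
$$
Since $\Delta\re w_2=\frac12\Delta(\varphi\mN\varphi)-\frac14\operatorname{div}((\mN\varphi)\nabla\varphi)$, integration by parts gives
$$
\int\rho_2\,\mN\varphi\,dx'=\tfrac14\int\big((\mN\varphi)^3-|\nabla\varphi|^2\mN\varphi\big)dx'.
$$
By \eqref{eq:perflux}, $\int\rho A\,dx'=1+O(\epsilon^6)$. Using $\int(\mN\varphi)^2=\int|\nabla\varphi|^2$, we get
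\begin{align*}
\int\rho^2dx'-1&=\int\big((\rho-1)^2-2\rho(A-1)\big)dx'+O(\epsilon^6)\\
&=\frac{\epsilon^3}2\int\big(3|\nabla\varphi|^2\mN\varphi-(\mN\varphi)^3\big)dx'+O(\epsilon^4).
\end{align*}
Here $\int|\nabla\varphi|^2\mN\varphi=1$ and $\int(\mN\varphi)^3=3/\sqrt2$, so the cubic coefficient is positive.

The cell solution with limit $(1,0)$ satisfies $\|\psi-G\|=O(\epsilon^3)$ and $\int|\psi|^2A\,dx'=1$. Since $\rho-A=O(\epsilon)$,
$$
\int(|\psi|^4-\rho^2)\,dx'\ge2\int\rho\,(|\psi|^2-\rho)\,dx'=O(\epsilon^4).
$$
This proves the claim for small $\epsilon>0$.

\emph{Step 3: iteration.} Approximate the graph from Step 2 from below, in $C^1$, by mollified piecewise affine graphs. We may arrange that they consist of finitely many planar pieces outside a set of arbitrarily small measure. By Proposition~\ref{prop:cell} and \eqref{eq:convex}, one of these domains has $\sum_i\int_{U_i}|\psi|^4dx'>1$. Step 1 and Proposition~\ref{prop:patch} then give $\mO_1$ with mean normal $e_3$ and $I_4(\mO_1)>1$. By continuity $I_{q_0}(\mO_1)>1$ for some $q_0\in(2,4)$.

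To obtain $\mO_{j+1}$, use Proposition~\ref{prop:patch} to insert $\mO_1$ on pieces which nearly exhaust the horizontal part of $\partial\mO_j$. With small and summable errors, $I_{q_0}(\mO_j)$ grows geometrically and the Lipschitz constants stay bounded.
\end{proof}

\section{Chiral boundaries}

In three dimensions $V(\mO)$ is determined by the mean normal. We now show that in five dimensions it can be very far from $\ker(1-\nu_0)$.

Identify $\R^4$ with the quaternions $\HH$, and let $\mD=\partial_1+\mathbf i\partial_2+\mathbf j\partial_3+\mathbf k\partial_4$. This operator has the fundamental solution $K(x)=\bar x/(2\pi^2|x|^4)$. The planar analogue of the following result is false, because $2v\bar\partial v=\bar\partial(v^2)$.

\begin{prop}\label{prop:seed}
There is $g_0\in C_0^\infty(\R^4;\HH)$ such that $v=1+K*g_0$ satisfies
$$
\int|v||g_0|\,dx<\Big|\int g_0\,dx\Big|.
$$
\end{prop}

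\begin{proof}
Let $0\le m\in C_0^\infty(\R^4)$. For small $s>0$, a Neumann series gives smooth solutions to
$$
v=1+sK*(mw),\qquad w=1+s\bar K*(mv).
$$
Put $g_0=smw$, $\mu_v=s\re\int mw$ and $\mu_w=s\re\int mv$. Take the real inner product of the first equation with $smv$ and of the second with $smw$, integrate and add. The convolution terms cancel since $K$ is odd. Thus
$$
2\int|v||g_0|\le s\int m(|v|^2+|w|^2)=\mu_v+\mu_w.
$$
Since $\mu_v\le|\int g_0|$, it suffices to arrange $\mu_v>\mu_w$.

For quaternions we have $\re a=\re\bar a$, $\re(a\bar b)=\re(\bar ab)$ and $\re(a\bar bc-\bar ab\bar c)=2\det(\vec a,\vec b,\vec c)$, where $\vec a\in\R^3$ is the imaginary part of $a$. The Neumann series therefore gives $\mu_v-\mu_w=2(2\pi^2)^{-3}s^4\mathcal T(m)+O(s^5)$, where
$$
\mathcal T(m)=\int\frac{\det(\vec y_1-\vec y_2,\vec y_2-\vec y_3,\vec y_3-\vec y_4)}{|y_1-y_2|^4|y_2-y_3|^4|y_3-y_4|^4}\prod_{j=1}^4m(y_j)\,dy_j.
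$$
Reflecting $m$ in $x_4=0$ changes the sign of $\mathcal T(m)$. So we only need $\mathcal T(m)\ne0$.

Let $m=\sum_{j=1}^4t_jm_j$, where the $m_j\ge0$ are bumps of mass one near the vertices $z_j$ of a tetrahedron in the imaginary quaternions. The determinant is an alternating function of the four points. As the bumps shrink, the coefficient of $t_1t_2t_3t_4$ in $\mathcal T(m)$ therefore tends to a non-zero multiple of
$$
\sum_{\pi\in S_4}\operatorname{sgn}(\pi)\,r_{\pi(1)\pi(2)}r_{\pi(2)\pi(3)}r_{\pi(3)\pi(4)},\qquad r_{ij}=|z_i-z_j|^{-4}.
$$
Each monomial comes from exactly two permutations, a path and its reverse, and these have the same sign. So this polynomial in the six variables $r_{ij}$ is not zero. The edge lengths of tetrahedra fill an open subset of $\R^6$, so it is non-zero for some tetrahedron. For small bumps, $\mathcal T(m)$ is then a non-zero polynomial in the $t_j$, and does not vanish for some positive $t_j$.
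\end{proof}

Let $X=\R\times(\R/\Z)^3$.

\begin{prop}\label{prop:dust}
For each $\epsilon>0$ there are a set $\omega\subset X$, obtained from $\{x_1>1\}$ by removing finitely many disjoint closed balls contained in it, and a solution to $\mD u=0$ near $\overline\omega$, such that $u\to1$ exponentially as $x_1\to\infty$ and $\int_{\partial\omega}|u|^2d\sigma<\epsilon^2$.
\end{prop}

\begin{proof}
Let $K_X$ be the fundamental solution of $\mD$ on $X$ which tends exponentially to $0$ as $x_1\to-\infty$ and to $1$ as $x_1\to\infty$. For $g\in C_0^\infty(X;\HH)$ with $\int g=1$, put
$$
\mE(g)=\int_X|K_X*g|\,|g|\,dx.
$$
We first show that $\inf\mE=0$.

Fix such a $g$ and $\delta>0$, and write $u_0=K_X*g$. Divide $X$ into cubes $Q_l$ of side $h$, with $1/h\in\Z$ and centres $y_l$. Put $\mu_l=\int_{Q_l}g=O(h^4)$. Choose $c_l\in\HH$ with $|c_l-u_0(y_l)|=\delta$ and $|c_l|=|u_0(y_l)|+\delta$. As $h\to0$,
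\begin{equation}\label{eq:riemann}
\sum_l|c_l||\mu_l|\le\mE(g)+\delta\|g\|_1+o(1).
\end{equation}
Suppose that $g_l$ are measures on $Q_l$ with integral $\mu_l$ and total variation at most $C_0|\mu_l|$. Then $u=K_X*\sum g_l$ satisfies
\begin{equation}\label{eq:local}
u(x)=u_0(y_l)+K*g_l(x)+O(h\log(1/h)),\qquad|x-y_l|\le h/4.
\end{equation}
Indeed, for $j\ne l$ the measure $g_j-\chi_{Q_j}g$ has mean zero, so it contributes $O(h^5(1+|y_j-y_l|^{-4}))$ to $u-u_0$. The sum over the cubes meeting the support of $g$ is $O(h\log(1/h))$. The remaining terms $(K_X-K)*g_l$, $K_X*(\chi_{Q_l}g)$ and $u_0(x)-u_0(y_l)$ are $O(h)$.

Take $v$ and $g_0$ from Proposition~\ref{prop:seed}. Write $\mu=\int g_0$ and $\int|v||g_0|=\lambda|\mu|$, so that $\lambda<1$. If $\mu_l=0$, put $g_l=0$. Otherwise choose $r_l>0$ and a unit quaternion $a_l$ with $r_l^3\bar a_l\mu c_l=\mu_l$, and put
$$
v_l(x)=v(a_l(x-y_l)/r_l)\,c_l,\qquad g_l=\mD v_l=r_l^{-1}\bar a_l\,g_0(a_l(x-y_l)/r_l)\,c_l.
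$$
Then $v_l=c_l+K*g_l$, $\int g_l=\mu_l$ and $\int|v_l||g_l|=\lambda|c_l||\mu_l|$. We can take $C_0=\|g_0\|_1/|\mu|$. For fixed $\delta$ we have $r_l=O(h^{4/3})$, so $g_l$ is supported in $|x-y_l|\le h/4$ for small $h$. By \eqref{eq:local},
$$
\mE\Big(\sum_lg_l\Big)\le\lambda\sum_l|c_l||\mu_l|+C_0(\delta+o(1))\|g\|_1.
$$
Use \eqref{eq:riemann}, and let $h\to0$ and then $\delta\to0$. We get $\inf\mE\le\lambda\mE(g)$ for every $g$, so $\inf\mE=0$.

Now start from $g$ with $\mE(g)$ small, and let $g_l$ be the point mass $\mu_l$ at $y_l$. When $\mu_l\ne0$, let $B_l$ be the ball centred at $y_l$ with $\sigma(\partial B_l)=|\mu_l|/|c_l|$. Its radius is $O(h^{4/3})$. On $\partial B_l$ we have $|K*g_l|=|c_l|$, so \eqref{eq:local} gives $|u|\le2|c_l|$ for small $h$. Hence
$$
\sum_l\int_{\partial B_l}|u|^2d\sigma\le4\sum_l|c_l||\mu_l|,
$$
which can be made arbitrarily small. Since $u\to0$ as $x_1\to-\infty$, we may cut off $X$ at a large negative value of $x_1$. A translation completes the proof.
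\end{proof}

Now let $d=5\le n$ and $W=\wedge\C^n$. Let $W_\pm$ be the $\pm1$ eigenspaces of $e_1e_2e_3e_4$. They are orthogonal, are exchanged by each of $e_1,\dots,e_4$, and are preserved by $e_5$.

\begin{prop}\label{prop:5d}
There is a sequence of pairs of periodic domains $\mO_+,\mO_-\subset\R^5$ such that $V(\mO_\pm)\to W_\pm$. The two domains in each pair have the same mean normal $\nu_0\in\operatorname{span}(e_1,e_5)$, and $\nu_0\to-e_1$.
\end{prop}

\begin{proof}
On $W_+$, the bivectors $e_1e_2,e_1e_3,e_1e_4$ satisfy the relations of $\mathbf i,\mathbf j,\mathbf k$. So if $\mD u=0$ and $w\in W_+$, then $uw$ is monogenic and $|uw|=|u||w|$.

Take $\omega$ and $u$ from Proposition~\ref{prop:dust}, and choose $M$ with $\{x_1\ge M-1\}\subset\omega$. Let $\zeta:X\to[0,1]$ be a smooth non-decreasing function of $\dist(\cdot,\omega)$, equal to $0$ near $\overline\omega$ and to $1$ outside a thin neighbourhood of $\overline\omega$. We choose this neighbourhood so thin that $u$ is a bounded solution there, and that the integrals of $|u|^2$ over the parallel surfaces to $\partial\omega$ in it have supremum less than $\epsilon^2$.

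Let $\ell$ be large, with $A=\sqrt{M^2+\ell^2}$ an integer. For $x\in\R^4$ define
$$
\varphi(x)=-\ell\big(j+\zeta(x+jMe_1)\big),\qquad0\le x_1+jM\le M,\quad j\in\Z.
$$
This function is smooth. The domain $\{x_5<\varphi(x)\}$ has periods $e_2,e_3,e_4$ and $Me_1+\ell e_5$. Its dilate by the factor $1/A$ is a periodic domain $\mO_+$, with mean normal $\nu_0=(Me_5-\ell e_1)/A$.

Take $\eta\in C_0^\infty(0,1)$ with $0\le\eta\le1$, and a unit vector $w\in W_+$. Before the dilation, define
$$
G(x,x_5)=w+\sum_j\eta(-x_5/\ell-j)\big(u(x+jMe_1)-1\big)w.
$$
This is well defined on the closed domain, since $\zeta(x+jMe_1)<1$ wherever the $j$th term is present. By the coarea formula, the integral of $|G|^2$ over one period of the boundary is at most
$$
CM+\ell\int_0^1\int_{\zeta=s}|1+\eta(s)(u-1)|^2\,d\sigma\,ds,
$$
with $C$ independent of $\ell$. Choose $\eta=1$ outside a set of small measure, and then $\ell$ large. Dividing by $A$, we get $\|G\|<\epsilon$ after the dilation.

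Only the derivative of $\eta$ contributes to $\dirac G$. After the dilation, we therefore have $|\dirac G(y)|\lesssim e^{-cA|y\cdot\nu_0|}$ on $\mO_+$, which is negligible as $\ell\to\infty$. The lattices vary only by rotations, so $G$ can be corrected to a periodic field with a uniformly small error. Proposition~\ref{prop:cell} gives $\dist(w,V(\mO_+))\le2\epsilon$ for large $\ell$. Since the dimensions agree, $V(\mO_+)\to W_+$ as $\epsilon\to0$.

Finally, let $\varrho$ be the reflection in $x_4=0$, and put $\mO_-=\varrho\mO_+$. The same argument applies to the fields $e_4G\circ\varrho$, whose limits span $W_-$.
\end{proof}

\section{Problems with the normal ansatz}

It remains to turn the periodic examples into bounded domains. Call $q\in[2,\infty)$ \emph{bad} in $\R^n$ if there are Lipschitz graph domains $\Omega_j$ and Lipschitz fields $F_j$ on $\overline{\Omega_j}$ with the following properties.
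\begin{itemize}
\item The graphs have a common direction and uniformly bounded Lipschitz constants. Outside a fixed ball, $\Omega_j$ is a fixed half space and $F_j=0$.
\item The norms $\|F_j\|_{L_q(\partial\Omega_j)}$ tend to infinity, while the following stays bounded:
\begin{equation}\label{eq:bad}
\|S^-F_j\|_{L_q(\partial\Omega_j)}+\|\Psi*(\chi_{\Omega_j}\dirac F_j)\|_{L_q(\partial\Omega_j)}+\|\dirac F_j\|_{L_1(\Omega_j)}.
\end{equation}
\end{itemize}
If the last term is bounded, the potential is uniformly $O(|x|^{1-n})$ outside a fixed ball. So the middle term only needs to be checked in that ball.

\begin{prop}\label{prop:glue}
If $q$ is bad in $\R^n$, there is a bounded strongly Lipschitz domain with the following property. Whenever $1<p<\infty$, $\max(p,p')\ge q$ and $\im k\ge0$, neither map in \eqref{eq:normal} is invertible, and the Clifford--Szeg\H o projection is unbounded in the $L_p$ norm.
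\end{prop}

\begin{proof}
Start from a cube. Choose disjoint balls centred on one face and converging to an interior point of that face. In the $j$th ball, replace the cube by a sufficiently small copy of $\Omega_j$, using the same rotation for all $j$. The modified part is a Lipschitz graph in one fixed direction. Do the same on a second face, with interior and exterior exchanged. This defines $\Omega^+$. We treat the ansatz $E_k^-$ using the first face. The proof for $E_k^+$ uses the second face in the same way.

Let $f_j$ be the trace of the rescaled field $F_j$. By the Cauchy--Pompeiu formula, $E^-f_j$ is the trace of $\Psi*(\chi_{\Omega^+}\dirac F_j)$. Ratios of norms are invariant under dilation, and the decay $O(|x|^{1-n})$ controls the potential on the rest of $\Sigma$. So by \eqref{eq:bad}, the functions $g_j=S^+f_j/\|S^+f_j\|_q$ satisfy $\|E^-g_j\|_q\to0$. Their supports shrink to a point, so $g_j\to0$ weakly in $L_q$. Since $E_k-E$ is compact, also $\|E_k^-g_j\|_q\to0$.

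Invertibility of $E_k^-:S^+L_p\to E_k^-L_p$ means that $L_p=S^+L_p\oplus E_k^+L_p$. Taking annihilators and using \eqref{eq:dual}, this is equivalent to the same splitting for $p'$ and $k'$. So we may assume $p\ge q$. If the splitting holds, let $\Pi$ be the associated projection onto $S^+L_p$. It is the restriction of the corresponding projection in $L_2$, which exists by Proposition~\ref{prop:L2}. By interpolation $\Pi$ is bounded on $L_q$. This contradicts $g_j=\Pi E_k^-g_j$.

Let $P$ be the Clifford--Szeg\H o projection. Polarising \eqref{eq:flux} for $k=0$ gives $\nu E^+L_2\perp E^+L_2$. Hence
$$
E^+g_j=2PS^-E^+g_j=-2PS^-E^-g_j.
$$
So $P$ is unbounded in $L_q$. By self-adjointness and interpolation, it is unbounded in $L_p$.
\end{proof}

\begin{thm}\label{thm:fail}
Let $q_0<4$ be the constant from Proposition~\ref{prop:3d}, and let $1<p<\infty$. Assume that
\begin{itemize}
\item[{\rm(i)}] $n\ge3$ and $\max(p,p')\ge q_0$, or
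\item[{\rm(ii)}] $n\ge5$ and $p\ne2$.
\end{itemize}
Then there is a bounded strongly Lipschitz domain in $\R^n$ on which neither of the normal ansatzes \eqref{eq:normal} is invertible, for any $\im k\ge0$. On this domain the Clifford--Szeg\H o projection is unbounded in the $L_p$ norm.
\end{thm}

\begin{proof}
We extend domains and fields from $\R^d$ to $\R^n$ so that they are constant in the additional variables. By Proposition~\ref{prop:glue}, it suffices to find suitable bad exponents.

(i) Let $\mO_j=\{x_3<\varphi_j\}$ be as in Proposition~\ref{prop:3d}, with cell solution $\psi_j$. Let $\Omega_j$ lie below the graph of $h\xi\,\varphi_j(\cdot/h)$, where $\xi$ is a fixed cutoff equal to $1$ on the ball of radius $2$. Let $F_j=\eta\,\psi_j(\cdot/h)$, where $\eta$ is a fixed bump in the unit ball with $\eta(0)=1$.

Then $S^-F_j=0$ on the boundary, and $\dirac F_j-(\nabla\eta)\psi_{j,\infty}$ is negligible as $h\to0$. Moreover $\liminf_{h\to0}\|F_j\|_{q_0}^{q_0}\gtrsim I_{q_0}(\mO_j)$. Choosing $h=h_j$ small enough shows that $q_0$ is bad.

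(ii) We show that there are bad exponents arbitrarily close to $2$. Take $\mO_\pm$ from Proposition~\ref{prop:5d}. Let $\tau\perp\nu_0$ be the unit vector in $\operatorname{span}(e_1,e_5)$ which is close to $e_5$, and put $J=\nu_0\tau$. Then $J^2=-1$, and $J$ tends to $-e_1e_5$, which exchanges $W_+$ and $W_-$.

Consider $e^{-\beta\pi J}$ on $V(\mO_+)$, followed by the orthogonal projection onto $V(\mO_-)^\perp$. Choose bases for these two spaces which converge to the same ON-basis of $W_+$. The matrix of this map then converges to $\cos(\beta\pi)I$, locally uniformly in $\beta\in\C$. By Hurwitz's theorem, its determinant has a zero $\beta$ arbitrarily close to $1/2$ for a suitable pair $\mO_\pm$. Thus there are non-zero $w_\pm\in V(\mO_\pm)$ with
$$
w_-=e^{-\beta\pi J}w_+.
$$
Since $e^{-(1-\beta)\pi J}w_-=-w_+$, we may assume $\re\beta\le1/2$, after exchanging the names of the two domains if necessary. Fix these data, and let $\psi_\pm$ be the cell solutions with limits $w_\pm$. We claim that $q=1/\re\beta$ is bad.

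Introduce coordinates $s=x\cdot\tau=r\cos\phi$ and $t=-x\cdot\nu_0=r\sin\phi$, with $-\pi/2<\phi<3\pi/2$. Let $y$ denote the other $n-2$ coordinates. On fields independent of $y$ we have $\dirac=\tau(\partial_s+J\partial_t)$. Hence
$$
F^0=r^{-\beta}e^{-\beta\phi J}w_+
$$
is monogenic. It equals $|s|^{-\beta}w_\pm$ when $t=0$ and $\pm s>0$.

For small $\delta>0$, let $\eta$ be a cutoff supported in $\{\delta\le r\le2,\ |y|\le2\}$ and equal to $1$ on $\{2\delta\le r\le1,\ |y|\le1\}$, with $|\nabla\eta|\lesssim1+\delta^{-1}\chi_{\{r\le2\delta\}}$. Write $\mO_\pm=\{x_5<\varphi_0+P_\pm\}$, and let $\Omega$ lie below the graph of
$$
\varphi_0+h\xi_+P_+(\cdot/h)+h\xi_-P_-(\cdot/h).
$$
Here $\xi_\pm$ are cutoffs on $\R^{n-1}$, with disjoint supports in a fixed ball, which equal $1$ near the projections of $\{t=0,\ \delta\le\pm s\le2,\ |y|\le2\}$. If $h$ is small enough depending on $\delta$, the Lipschitz constant of $\Omega$ is bounded independently of $\delta$.

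Let $\kappa_+(\phi)$ and $\kappa_-(\phi)$ be cutoffs which equal $1$ near $\phi=0$ and $\phi=\pi$ respectively, and are supported within $\pi/4$ of these angles. For small $h$, the domain $\Omega$ coincides with $h\mO_\pm$ on the support of $\eta\kappa_\pm$. Define
$$
F=\eta\Big(F^0+\sum_\pm\kappa_\pm|s|^{-\beta}\big(\psi_\pm(x/h)-w_\pm\big)\Big).
$$
Let $h\to0$ with $\delta$ fixed. On the part of $\partial\Omega$ where $\pm s>0$, we have $F=\eta|s|^{-\beta}\psi_\pm(x/h)+O(h)$. So $\|S^-F\|_q\to0$. The traces of $\psi_\pm$ are periodic and non-zero, and $q\re\beta=1$. Therefore
$$
\liminf_{h\to0}\|F\|_{L_q(\partial\Omega)}^q\gtrsim\log(1/\delta).
$$

Up to a negligible term, $\dirac F$ equals $(\nabla\eta)F^0$. This has support in a fixed ball and is bounded by a multiple of
$$
r^{-1/q}+\delta^{-1-1/q}\chi_{\{r\le2\delta\}}.
$$
Its $L_1$ norm is bounded uniformly in $\delta$. Integrating $|\Psi|$ over the variables $y$ gives a multiple of the planar kernel $1/r$. The potential of $\chi_\Omega(\nabla\eta)F^0$ is therefore bounded by a multiple of
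$$
1+\frac{\delta^{1-1/q}}{\delta+r}.
$$
Since $r\ge|x_1|$, the $L_q$ norm of this function on $\partial\Omega$, within a fixed ball, is bounded uniformly in $\delta$. Taking $\delta_j\to0$, and then $h_j$ small enough, shows that $q$ is bad.
\end{proof}

\end{document}
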